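\documentclass[11pt,reqno,oneside]{amsart}

\usepackage[a4paper, total={6in, 9.1in}]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\nG}{\nabla_{\Gamma}}
\newcommand{\DG}{\Delta_{\Gamma}}
\newcommand{\dG}{\operatorname{div}_{\Gamma}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\allowdisplaybreaks

\title[Elementary sensitivity analysis of polarization tensors]{An elementary
localized sensitivity analysis of generalized polarization tensors and the role
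of the mean curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In this paper, we study how the generalized polarization tensors (GPTs) of an
inclusion in $\R^d$, $d\geq3$, respond to a normal displacement $h$ of its
boundary. The main theorem of Ammari, Chow and Liu (arXiv:1911.00820) represents
this response by a boundary operator of order one, whose principal symbol yields
the product of $h$ and the mean curvature $H$. We show that this statement fails
already for a ball, because the operator has order two. We then give a short
proof of the corrected theorem for $C^4$ boundaries and $C^3$ displacements. The
principal symbol determines $h$, and the next term determines $hH$ through an
explicit inversion formula. A change of variables, Green's formula and the
spectral theorem take the place of kernel expansions and symbol calculus.
\end{abstract}

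\maketitle

\section{Introduction}

We consider the determination of a small deformation of a conducting inclusion
from the electrostatic field that the inclusion scatters. Let $D$ be the
inclusion, and let each point of $\p D$ move a distance $\eps h$ along the
normal. The far field is encoded in the generalized polarization tensors (GPTs)
of $D$, and their derivatives in $\eps$ are the matrix entries of a single
operator $Q_{D,h}$ on $\p D$. Our aim is to find out, by elementary means, where
$h$ and the mean curvature $H$ appear in this operator and how they can be read
off from it.

The influence of boundary geometry on scattered fields has been studied from
several directions. Corners always scatter \cite{BPS}, and related conclusions
hold at points of large curvature \cite{BL}. In electrostatics, the GPTs serve as
shape descriptors \cite{AK,AGKLY}. Their first variation was expressed as a
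boundary integral by Ammari, Kang, Lim and Zribi \cite{AKLZ}; see also \cite{ADK}
for the shape calculus of the conductivity problem. The work closest to ours is
that of Ammari, Chow and Liu \cite{ACL}, which we cite throughout in its arXiv
version. Its main result has three parts. The GPTs have an expansion in $\eps$ to
every order, and $Q_{D,h}$ is a pseudo-differential operator of order one with an
explicit principal symbol \cite[Theorem 2.7]{ACL}. An average of this symbol then
gives an inversion formula for $hH$ \cite[Theorem 2.8]{ACL}. The argument there
expands the kernels of the Neumann--Poincar\'e operator and of its variation in
normal coordinates, and composes symbols with H\"older coefficients.

That result cannot be proved as stated: the first part is true, but the other two
are false. Dilating the unit ball gives an operator whose eigenvalue on spherical
harmonics of degree $n$ grows like $n^2$ (Example I below). What we prove is a
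corrected version of the whole result, under weaker smoothness assumptions than
those of \cite{ACL}. The expansion holds as claimed. The operator $Q_{D,h}$ has
order two, and we compute it up to a bounded operator on $L^2(\p D)$ (Theorem
\ref{thm:main}). Its leading term contains $h$ and no curvature. The curvature
expression found in \cite{ACL} does occur in the next term, with a different
coefficient, and $hH$ can still be recovered at every point (Theorem
\ref{thm:inv}). For smooth data the remainder is a pseudo-differential operator
of order zero. For data of finite smoothness, membership in the symbol classes of
\cite{ACL} also fails in general, and boundedness on $L^2$ is our substitute for
it (Remark \ref{rem:classes}). We do not know of an earlier correction.

The proof is short because no integral operator is differentiated. A change of
variables gives the expansion and an exact formula for $Q_{D,h}$ in terms of the
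two Dirichlet-to-Neumann maps. One explicit trial function compares these maps
with $(1-\Delta_{\p D})^{1/2}$, and the rest is a few lines of algebra. Most of
the ingredients have known origins. The change of variables is standard in shape
calculus \cite{HP}, as is the resulting holomorphy (see, e.g., \cite{HSS}), and
the first variation is the formula of \cite{AKLZ}. For smooth boundaries, the
two-term expansion of the Dirichlet-to-Neumann map is classical; see \cite{LU} and
\cite[Chapter 12, Proposition C.1]{Taylor}. At leading order, the comparison with
the boundary Laplacian on nonsmooth domains goes back to H\"ormander
\cite{GKLP}. Our commutator bounds are easy relatives of Calder\'on's
\cite{Calderon}, obtained from the integral formula of Heinz \cite{Heinz}.
Localized oscillating data come from boundary determination \cite{KV,SU}, and
their use on $Q_{D,h}$ is an idea of \cite{ACL}. Apart from basic potential
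theory, elliptic regularity and interpolation, we prove everything that
the main results require.

The paper has two further sections. Section \ref{sec:2} contains the expansion,
the counterexample and the computation of $Q_{D,h}$. In Section \ref{sec:3} we
localize at a boundary point, derive the inversion formula and discuss its
meaning.

\section{Sensitivity analysis of the generalized polarization tensors in
electrostatics}\label{sec:2}

In this section, we first set up the problem and differentiate the GPTs with
respect to the shape. We then prove two lemmas on boundary operators and combine
them to obtain the main theorem.

\subsection{The transmission problem and its polarization tensors}

Throughout, $D\subset\R^d$, $d\geq3$, is a bounded domain with connected
exterior, its boundary $\Gamma=\p D$ is of class $C^4$, and $h\in C^3(\Gamma)$ is
real. We write $\nu$ for the outward normal, $A=\nG\nu$ for the shape operator and
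$\tau=\tr A=(d-1)H$. Thus $H=1$ on the unit sphere. We put
$\langle f,g\rangle=\int_\Gamma\bar f g\,d\sigma$, and use the same bracket for
Sobolev dualities. The conductivity $\gamma$ is normalized to be $1$ outside $D$
and is a positive constant $\kappa\neq1$ inside. Set
\[
\lambda=\frac{\kappa+1}{2(\kappa-1)},\qquad
c=\frac{2}{\kappa+1}=1-\frac1{2\lambda}.
\]

Let $\dot H^1$ be the completion of $C_c^\infty(\R^d)$ in the norm
$\|\nabla\cdot\|_{L^2}$. For a harmonic polynomial $p$, let $u_p$ be the unique
solution of
\[
\dv(\gamma\nabla u_p)=0\quad\text{in }\R^d,\qquad u_p-p\in\dot H^1 .
\]
It is of class $H^2$ up to $\Gamma$ from each side \cite[Chapter 4]{McL}, and
$\p_\nu u_p^+=\kappa\,\p_\nu u_p^-$, where $+$ and $-$ refer to the exterior and
the interior. Let $p_L(x)=|x|^nY_L(x/|x|)$, where the $Y_L$ form an orthonormal
basis of spherical harmonics and $n$ is the degree of $Y_L$.

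\begin{Definition}[\cite{AK,ACL}]
With $\mathcal K_\Gamma^*$ denoting the Neumann--Poincar\'e operator, the GPTs of
$D$ are the numbers
$\cM_{L,M}(\lambda,D)=\langle p_L,(\lambda I-\mathcal K_\Gamma^*)^{-1}\p_\nu p_M\rangle$.
\end{Definition}

We can dispense with $\mathcal K^*_\Gamma$ at once. The function
$(\lambda I-\mathcal K_\Gamma^*)^{-1}\p_\nu p$ is the density that represents
$u_p-p$ as a single-layer potential \cite{AK}. Hence it equals the jump
$\p_\nu u_p^+-\p_\nu u_p^-=(\kappa-1)\p_\nu u_p^-$. For a ball
$B_R\supset\overline D$, Green's formula now gives
\begin{equation}\label{eq:gpt}
\cM_{L,M}(\lambda,D)=(\kappa-1)\int_D\nabla u_{p_M}\cdot\nabla\bar p_L\,dx
=\{u_{p_M},p_L\},
\end{equation}
where $\{u,v\}:=\int_{\p B_R}(\bar v\,\p_ru-u\,\p_r\bar v)\,d\sigma$.

\subsection{Shape sensitivity by a change of variables}

Let $D_\eps$ be the domain bounded by $\{y+\eps h(y)\nu(y):y\in\Gamma\}$.

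\begin{Lemma}\label{lem:var}
The function $\eps\mapsto\cM_{L,M}(\lambda,D_\eps)$ is analytic near $0$. For
every $N$ and all small $\eps$, its Taylor coefficients satisfy
\begin{equation}\label{eq:exp}
\Big|\cM_{L,M}(\lambda,D_\eps)-\cM_{L,M}(\lambda,D)
-\sum_{j=1}^N\eps^j\cM^{(j)}_{L,M}(\lambda,D,h)\Big|\leq C|\eps|^{N+1},
\end{equation}
where $C$ depends only on $N,L,M,\lambda$, $\|h\|_{C^1}$ and the $C^2$ geometry of
$\Gamma$. With $u=u_{p_M}$ and $v=u_{p_L}$, one has
\begin{equation}\label{eq:had}
\cM^{(1)}_{L,M}(\lambda,D,h)=(\kappa-1)\int_\Gamma h\,
\big(\kappa\,\p_\nu u^-\,\p_\nu\bar v^-+\nG u\cdot\nG\bar v\big)\,d\sigma .
\end{equation}
\end{Lemma}

\begin{proof}
Extend $h\nu$ to a vector field $\theta\in C_c^1(B_R)$ with
$\|\theta\|_{C^1}\leq C\|h\|_{C^1}$, and let $\theta'$ be its Jacobian matrix. Let
$u^\eps$ be the solution for the inclusion $D_\eps$ and the field $p_M$, composed
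with the map $x\mapsto x+\eps\theta(x)$. Then $u^\eps-u\in\dot H^1$ and
\[
\dv\big(\gamma(I+E_\eps)\nabla u^\eps\big)=0,\qquad
I+E_\eps:=\det(I+\eps\theta')\,(I+\eps\theta')^{-1}(I+\eps\theta')^{-T}.
\]
The map is the identity near $\p B_R$, so $\cM_{L,M}(\lambda,D_\eps)=\{u^\eps,p_L\}$.
By Green's formula inside $B_R$ we have $\{u,v\}=0$, and by Green's formula outside
$B_R$ we have $\{u^\eps-u,v-p_L\}=0$. Therefore
\[
\cM_{L,M}(\lambda,D_\eps)-\cM_{L,M}(\lambda,D)=\{u^\eps-u,p_L\}=\{u^\eps,v\}
=\int_{B_R}\gamma\,E_\eps\nabla u^\eps\cdot\nabla\bar v\,dx .
\]
Let $\Pi$ be the orthogonal projection of $L^2(\R^d,\gamma\,dx)^d$ onto
$\nabla\dot H^1$. The equations for $u^\eps$ and $u$ say that
$\nabla(u^\eps-u)=-\Pi E_\eps\nabla u^\eps$. Hence
\[
E_\eps\nabla u^\eps=(I+E_\eps\Pi)^{-1}E_\eps\nabla u .
\]
On a complex disc whose radius depends only on $d$ and $\|\theta\|_{C^1}$, the
matrix $E_\eps$ is holomorphic in $\eps$ with $\|E_\eps\|_{L^\infty}\leq\frac12$.
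So the last integral extends holomorphically to this disc, and it is bounded there
by $C\|\nabla u\|_{L^2(B_R)}\|\nabla v\|_{L^2(B_R)}$. The energy estimate for $u,v$
and Cauchy's inequalities give \eqref{eq:exp}.

The derivative at $\eps=0$ is $\int\gamma\,\dot E\nabla u\cdot\nabla\bar v\,dx$,
where $\dot E=(\dv\theta)I-\theta'-\theta'^{\,T}$. Away from $\Gamma$, both $u$ and
$v$ are harmonic, so Rellich's identity holds:
\[
\dot E\nabla u\cdot\nabla\bar v=\dv\big[(\nabla u\cdot\nabla\bar v)\theta
-(\theta\cdot\nabla u)\nabla\bar v-(\theta\cdot\nabla\bar v)\nabla u\big].
\]
On $\Gamma$, the normal component of the bracket is
$h(\nG u\cdot\nG\bar v-\p_\nu u^\pm\p_\nu\bar v^\pm)$. Take $\kappa$ times the
interior value, subtract the exterior value and use the transmission condition.
This gives \eqref{eq:had}.
\end{proof}

In \cite[Theorem 2.7]{ACL} it is asserted that
$\cM^{(1)}_{L,M}=\langle p_L,Q_{D,h}\,p_M\rangle$ for a pseudo-differential
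operator $Q_{D,h}$ of order one, with principal symbol
\begin{equation}\label{eq:claim}
2i\lambda^{-2}\p_\xi h-\lambda^{-1}h\,\frac{b(x,\xi)}{|\xi|},\qquad
b(x,\xi):=(d-1)H(x)|\xi|^2-A(x)\xi\cdot\xi ,
\end{equation}
where $\p_\xi h=\xi\cdot\nG h$. The inversion formula of
\cite[Theorem 2.8]{ACL} is the average over unit vectors $\xi$ of
\begin{equation}\label{eq:claim2}
\lim_{t\to\infty}t^{-1}e^{-it\varphi}Q_{D,h}(\chi e^{it\varphi})(x),
\end{equation}
where $\nG\varphi(x)=\xi$ and $\chi$ is a cut-off equal to $1$ near $x$. The next
example, which uses none of our lemmas, contradicts both statements.

\medskip
\noindent\textbf{Example I.} Let $D$ be the unit ball and $h=1$, so that
$D_\eps=B_{1+\eps}$. If $Y_M$ has degree $n$, separation of variables gives
$u_{p_M}=\frac{2n+d-2}{(\kappa+1)n+d-2}\,p_M$ inside any ball centred at the origin.
By \eqref{eq:gpt},
\[
\cM_{L,M}(\lambda,B_{1+\eps})=\delta_{LM}\,
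\frac{(\kappa-1)\,n\,(2n+d-2)}{(\kappa+1)n+d-2}\,(1+\eps)^{2n+d-2}.
\]
Differentiating in $\eps$, we find $Q_{D,h}Y_M=\mu_nY_M$ with
\begin{equation}\label{eq:ball}
\mu_n=\frac{(\kappa-1)\,n\,(2n+d-2)^2}{(\kappa+1)n+d-2}
=\frac2\lambda\,n(n+d-2)-\frac{2\lambda-1}{2\lambda^2}\,(d-2)\,n+O(1).
\end{equation}
An operator of order one maps $H^1(\Gamma)$ to $L^2(\Gamma)$, which would force
$\mu_n=O(n)$. In fact $\mu_n$ is rational in $n$, so $Q_{D,h}$ is a classical
pseudo-differential operator with principal symbol $2\lambda^{-1}|\xi|^2$. The
expression in \eqref{eq:claim2} therefore equals $2\lambda^{-1}t+O(1)$ and
diverges.

\begin{Remark}
The loss of one order comes from a sign. In the proof of \cite[Theorem 2.7]{ACL},
the symbol of $h\Delta_{\p D}$ is entered as $+h|\xi|^2$, although $\Delta_{\p D}$
is the nonpositive Laplacian there. Two terms $\lambda^{-1}h|\xi|^2$ then cancel
when they should add.
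\end{Remark}

\subsection{Commutators with the square root of the boundary Laplacian}

Let $P=(1-\DG)^{1/2}$, and let $\cF$ be the linear span of its eigenfunctions. Since
the metric of $\Gamma$ is $C^3$, elliptic regularity \cite[Theorem 8.10]{GT},
duality and interpolation show that $\|f\|_\sigma:=\|P^\sigma f\|_{L^2}$ is a norm
on $H^\sigma=H^\sigma(\Gamma)$ for $|\sigma|\leq4$. A differential operator of order
$m\leq2$ whose coefficients in charts are $C^j$, $j\leq2$, maps $H^{\sigma+m}$ to
$H^\sigma$ for $|\sigma|\leq j$. Expanding in eigenfunctions gives, for $j\geq0$,
\begin{equation}\label{eq:quad}
\int_0^\infty\|s^jP^je^{-sP}f\|_{\sigma+1/2}^2\,ds=C_j\|f\|_\sigma^2 .
\end{equation}

The curvature will enter through the operator of Cheng and Yau \cite{CY},
\[
\cC:=-\dG\big((\tau I-A)\nG\,\cdot\,\big)=-\tau\DG+\tr(A\nG^2).
\]
The two expressions agree by the Codazzi identity $\dG A=\nG\tau$. The first shows
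that $\cC$ is symmetric, and the second that its coefficients are $C^2$. Its
principal symbol is the function $b$ in \eqref{eq:claim}. The mutually adjoint
operators
\[
\cB:=P^{-2}\cC,\qquad\cB^*=\cC P^{-2}
\]
are thus bounded on $H^\sigma$ for $|\sigma|\leq2$.

If $X$ is a differential operator of order $m\leq2$ with $C^2$ coefficients, then
$[P^2,X]$ has order at most $m+1$. Its coefficients of order $m+1$ are $C^1$ and
the others are continuous. Hence
\begin{equation}\label{eq:diffcomm}
[P^2,X]:H^{\sigma+m+1}\to H^\sigma\quad\text{is bounded for }-1\leq\sigma\leq0 .
\end{equation}

\begin{Lemma}\label{lem:comm}
For $a\in C^2(\Gamma)$ and $h\in C^3(\Gamma)$, the operators
\[
[P,a],\qquad P^{-1}\cC-\cC P^{-1},\qquad PhP+\dG(h\nG\,\cdot\,)
\]
extend to bounded operators on $L^2(\Gamma)$.
\end{Lemma}

\begin{proof}
Regard all operators as sesquilinear forms on $\cF$. Applying the identity
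$\alpha-\beta=(\alpha^2-\beta^2)\int_0^\infty e^{-s(\alpha+\beta)}ds$ to pairs of
eigenvalues of $P$, we obtain
\[
\langle f,[P,X]g\rangle=\int_0^\infty\langle e^{-sP}f,[P^2,X]e^{-sP}g\rangle\,ds .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:quad},
\begin{equation}\label{eq:halve}
\|[P,X]\|_{H^\sigma\to H^{-\sigma}}\leq
C\,\|[P^2,X]\|_{H^{\sigma+1/2}\to H^{-\sigma-1/2}} .
\end{equation}
The first claim follows from \eqref{eq:diffcomm} and \eqref{eq:halve} with
$\sigma=0$.

The operator $[P^2,\cC]$ maps $H^3$ to $L^2$ and is antisymmetric. It therefore maps
$L^2$ to $H^{-3}$ and, by interpolation, $H^{3/2}$ to $H^{-3/2}$. By
\eqref{eq:halve}, $[P,\cC]$ maps $H^1$ to $H^{-1}$. The second claim follows, since
$P^{-1}\cC-\cC P^{-1}=P^{-1}[\cC,P]P^{-1}$.

Finally, $[P^2,h]=-2\nG h\cdot\nG-(\DG h)$. The commutator of $P^2$ with the first
summand maps $H^1$ to $H^{-1}$ by \eqref{eq:diffcomm}. The same holds for the second
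summand, because $\DG h\in C^1$. By \eqref{eq:halve}, the operator
$[P,[P^2,h]]=[P^2,[P,h]]$ maps $H^{1/2}$ to $H^{-1/2}$. By \eqref{eq:halve} again,
$[P,[P,h]]$ is bounded on $L^2$. This proves the third claim, since
\[
[P,[P,h]]=P^2h+hP^2-2PhP=2h-(\DG h)-2\big(\dG(h\nG\,\cdot\,)+PhP\big).\qedhere
\]
\end{proof}

\subsection{A property of the Dirichlet-to-Neumann maps}

For $g\in H^{1/2}$, let $v^-$ and $v^+$ be its harmonic extensions of finite energy
to $D$ and to the exterior, with $v^+$ vanishing at infinity. Put
$\Lambda_-g=\p_\nu v^-$ and $\Lambda_+g=-\p_\nu v^+$. Both operators are symmetric
and nonnegative from $H^{1/2}$ to $H^{-1/2}$, and $\Lambda_+$ is coercive since
$d\geq3$. We write $X\equiv Y$ if $X-Y$ extends to a bounded operator from $L^2$ to
$H^1$.

\begin{Lemma}\label{lem:dtn}
We have $\Lambda_\pm\equiv P\pm\frac12\cB$.
\end{Lemma}

\begin{proof}
We treat $\Lambda_-$, using the coordinates $x=y-s\nu(y)$, with $y\in\Gamma$ and
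$0\leq s<\delta$, on a thin collar. For $\Lambda_+$ one uses $x=y+s\nu(y)$ in the
exterior. This changes the signs of $A,\tau,\cC,\cB$ and nothing else in the
argument.

We first show that the harmonic extension $v$ of $g$ satisfies
\begin{equation}\label{eq:poisson}
\int_0^\delta\|v(s)\|_{\sigma+1/2}^2\,ds\leq C\|g\|_\sigma^2,\qquad
|\sigma|\leq\tfrac12 .
\end{equation}
For $\sigma=\frac12$ this is the energy estimate. For $\sigma=-\frac12$, take
$F\in L^2$ supported in the collar and solve $\Delta w=F$ with $w|_\Gamma=0$. Then
$\int\bar vF\,dx=-\langle g,\p_sw|_{s=0}\rangle$, and
$\|\p_sw|_{s=0}\|_{1/2}\leq C\|F\|_{L^2}$ by $H^2$ regularity
\cite[Theorem 8.12]{GT}. The remaining cases follow by interpolation.

The surface at distance $s$ from $\Gamma$ has inverse metric
$(I-sA)^{-2}=I+2sA+O(s^2)$ and area element $J=\det(I-sA)=1-s\tau+O(s^2)$.
Moreover, $\tr(A\nG^2)=\cC-\tau P^2+\tau$. Hence
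\[
\Delta=\Box+\mathcal D+\mathcal R,\qquad\Box:=\p_s^2-P^2,\qquad
\mathcal D:=-\tau\p_s+2s(\cC-\tau P^2),
\]
where $\mathcal R=1+sR_0\p_s+sR_1+s^2R_2$. Here $R_j$ is a differential operator on
$\Gamma$ of order at most $j$, whose coefficients are bounded in $C^1$ uniformly in
$s$.

For $f\in\cF$, define the trial function $V=U+W$ by
\[
U=e^{-sP}f,\qquad
W=\tfrac12\,\cC\,(sP^{-2}+s^2P^{-1})U-\tfrac12\,\tau s^2PU .
\]
It is of class $H^2$ in the collar. We have $\Box U=0$, and
\[
\Box\big((sP^{-2}+s^2P^{-1})U\big)=-4sU,\qquad\Box(s^2PU)=2PU-4sP^2U .
\]
Since $\mathcal DU=\tau PU+2s(\cC-\tau P^2)U$, only commutators survive in
$\Box W+\mathcal DU$, and
\begin{equation}\label{eq:error}
\Delta V=-\tfrac12[P^2,\cC](sP^{-2}+s^2P^{-1})U+\tfrac12[P^2,\tau]s^2PU
+\mathcal DW+\mathcal RV .
\end{equation}

Write $Z=O_\sigma$ if $\int_0^\delta\|Z(s)\|_\sigma^2\,ds\leq C\|f\|_{-1}^2$. By
\eqref{eq:quad}, we have $s^jP^lU=O_{j-l-1/2}$. Thus
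$(sP^{-2}+s^2P^{-1})U=O_{5/2}$ and $s^2PU=O_{1/2}$, so both commutator terms in
\eqref{eq:error} are $O_{-1/2}$ by \eqref{eq:diffcomm}. Next,
$2W=\cB^*(sU+s^2PU)-\tau s^2PU$ gives
\[
\p_sW=O_{-1/2},\qquad W=O_{1/2},\qquad sW=O_{3/2},
\]
and consequently
\[
V=O_{-1/2},\qquad s\p_sV=O_{-1/2},\qquad sV=O_{1/2},\qquad s^2V=O_{3/2}.
\]
So $\mathcal DW$ and $\mathcal RV$ are $O_{-1/2}$ as well. Let $\zeta(s)$ be smooth,
equal to $1$ near $0$ and equal to $0$ near $\delta$. As $s$ is bounded below on the
support of $\zeta'$, we conclude that $\Delta(\zeta V)=O_{-1/2}$.

At $s=0$ we have $V=f$ and $-\p_sV=(P-\frac12\cB^*)f$. For $g\in\cF$ with harmonic
extension $v$, Green's formula gives
\[
\big\langle(\Lambda_--P+\tfrac12\cB)g,f\big\rangle
=-\int_0^\delta\langle Jv,\Delta(\zeta V)\rangle\,ds .
\]
By \eqref{eq:poisson} with $\sigma=0$, the right side is at most
$C\|g\|_0\|f\|_{-1}$ in modulus, which is the assertion.
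\end{proof}

\subsection{The shape derivative as an operator of order two}

We now put \eqref{eq:had} in operator form. If $f$ and $g$ are the traces of $p$ and
$u_p$, the transmission condition reads $\kappa\Lambda_-g=\Lambda_-f-\Lambda_+(g-f)$.
Hence $g=Tf$, where
\begin{equation}\label{eq:T}
T:=S^{-1}(\Lambda_-+\Lambda_+)=cI+(1-c)S^{-1}(\Lambda_+-\Lambda_-),\qquad
S:=\kappa\Lambda_-+\Lambda_+ .
\end{equation}
The operator $S$ is coercive on $H^{1/2}$, and $S-(\kappa+1)P$ is bounded on $L^2$
by Lemma \ref{lem:dtn}. So $S^{-1}$ maps $L^2$ to $H^1$. Since $\Lambda_+-\Lambda_-$
is also bounded on $L^2$, we get $T\equiv cI$. In particular, $T$ is bounded on
$L^2$ and on $H^1$. Thus
\begin{equation}\label{eq:Q}
Q_{D,h}:=(\kappa-1)\,T^*\big(\kappa\,\Lambda_-h\Lambda_--\dG(h\nG\,\cdot\,)\big)T
\end{equation}
is a bounded symmetric operator from $H^1$ to $H^{-1}$. The following is the
corrected form of \cite[Theorem 2.7]{ACL}.

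\begin{Theorem}\label{thm:main}
Let $d\geq3$, $\p D\in C^4$ and $h\in C^3(\p D)$. Then \eqref{eq:exp} holds for every
$N$, with $\cM^{(1)}_{L,M}(\lambda,D,h)=\langle p_L,Q_{D,h}\,p_M\rangle$, and
\begin{equation}\label{eq:main}
Q_{D,h}=-\frac2\lambda\,\dG(h\nG\,\cdot\,)
-\frac{2\lambda-1}{2\lambda^2}\,h\,\cC P^{-1}+Q_0,
\end{equation}
where $\|Q_0\|_{L^2\to L^2}\leq C(D,\lambda)\|h\|_{C^3}$. In geodesic normal
coordinates at $x$, the terms of order two and one of its symbol are
\begin{align*}
q_2(x,\xi)&=\frac2\lambda\,h(x)|\xi|^2,\\
q_1(x,\xi)&=-\frac{2i}\lambda\,\p_\xi h(x)-\frac{2\lambda-1}{2\lambda^2}\,h(x)
\Big((d-1)H(x)|\xi|-\frac{A(x)\xi\cdot\xi}{|\xi|}\Big),
\end{align*}
in the following sense. If $\chi\in C^2(\Gamma)$ and $\varphi\in C^3(\Gamma)$ are real
and $\nG\varphi\neq0$ on the support of $\chi$, then as $t\to\infty$,
\begin{equation}\label{eq:symbol}
\begin{split}
e^{-it\varphi}Q_{D,h}(\chi e^{it\varphi})
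={}&t^2\chi\,q_2(\cdot,\nG\varphi)+t\chi\,q_1(\cdot,\nG\varphi)\\
&-\frac{2it}{\lambda}\,h\,(2\nG\varphi\cdot\nG\chi+\chi\DG\varphi)+O_{L^2}(1).
\end{split}
\end{equation}
The third term on the right vanishes at $x$ when $\chi=1$ near $x$ and $\varphi$ is
linear in normal coordinates at $x$.
\end{Theorem}

\begin{proof}
The first assertion is Lemma \ref{lem:var} together with \eqref{eq:T} and
\eqref{eq:Q}. By Lemma \ref{lem:dtn}, the identity $ST=\Lambda_-+\Lambda_+$ gives
$(\kappa+1)PT-\frac{\kappa-1}2\cB T\equiv2P$. Since $\cB T\equiv c\cB$, we obtain
\begin{equation}\label{eq:PT}
PT\equiv c\Big(P+\frac{\kappa-1}{2(\kappa+1)}\,\cB\Big),\qquad
\Lambda_-T\equiv PT-\frac c2\,\cB\equiv c\Big(P-\frac1{\kappa+1}\,\cB\Big).
\end{equation}
Write $X\simeq Y$ if $X-Y$ is bounded on $L^2$. By Lemma \ref{lem:comm},
\[
Q_{D,h}\simeq(\kappa-1)\big(\kappa\,(\Lambda_-T)^*h\,(\Lambda_-T)+(PT)^*h\,(PT)\big).
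\]
We insert \eqref{eq:PT}. If $E$ maps $L^2$ to $H^1$, then $PhE\simeq0\simeq E^*hP$,
and products with no factor $P$ are bounded. Using $(\kappa-1)c^2=c/\lambda$ and
$\frac{\kappa-1}{2(\kappa+1)}-\frac\kappa{\kappa+1}=-\frac12$, we find
\[
Q_{D,h}\simeq\frac2\lambda\,PhP-\frac c{2\lambda}\,(Ph\cB+\cB^*hP).
\]
Furthermore,
\begin{align*}
Ph\cB-h\,\cC P^{-1}&=[P,h]\cB+h\,(P^{-1}\cC-\cC P^{-1}),\\
\cB^*hP-h\,\cC P^{-1}&=[\cC,h]P^{-1}+\cB^*[h,P^2]P^{-1}.
\end{align*}
The first line is bounded on $L^2$ by Lemma \ref{lem:comm}. So is the second, because
$[\cC,h]$ and $[h,P^2]$ are differential operators of order one. Since
$PhP\simeq-\dG(h\nG\,\cdot\,)$ and $c/\lambda=(2\lambda-1)/(2\lambda^2)$, this proves
\eqref{eq:main}. Each discarded term has norm at most $C\|h\|_{C^3}$.

To prove \eqref{eq:symbol}, put $f_t=\chi e^{it\varphi}$. Choose a positive
$\rho\in C^2(\Gamma)$ that equals $|\nG\varphi|$ on the support of $\chi$. All errors
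below are measured in $L^2$. By Lemma \ref{lem:comm},
\[
(P+t\rho)(P-t\rho)f_t=(P^2-t^2\rho^2)f_t-t[P,\rho]f_t=O(t).
\]
As $P+t\rho\geq t\min\rho$, it follows that
\[
Pf_t=t\rho f_t+O(1)=t^{-1}P^2(f_t/\rho)+O(1).
\]
Applying the bounded operator $\cC P^{-2}$ gives
\[
\cC P^{-1}f_t=t^{-1}\cC(f_t/\rho)+O(1)=t\rho^{-1}b(\cdot,\nG\varphi)f_t+O(1).
\]
We substitute this in \eqref{eq:main} and expand $\dG(h\nG f_t)$ by the product rule.
The result is \eqref{eq:symbol}.
\end{proof}

On the unit sphere we have $\cC=-(d-2)\DG$, so \eqref{eq:main} reproduces both terms
of \eqref{eq:ball}. Note also that $q_1$ differs from \eqref{eq:claim}. The statement
in \cite{ACL} is therefore not repaired by merely adding a term of order two.

\begin{Remark}\label{rem:classes}
If $\Gamma$ and $h$ are smooth, then $P$, $\Lambda_\pm$ and $T$ are classical
pseudo-differential operators \cite{Taylor}, and hence so is $Q_0$. Being bounded on
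$L^2$, it has order zero. In this case $q_2+q_1$ is the usual symbol modulo $S^0$,
and \eqref{eq:symbol} holds uniformly on $\Gamma$.

For finite smoothness, \cite{ACL} uses symbols that are H\"older continuous in $x$ and
obey the usual estimates for all derivatives in $\xi$. In general $Q_{D,h}$ has no
such symbol, of any order. Indeed, its kernel would then be smooth in the second
variable off the diagonal. By symmetry, $Q_{D,h}f$ would be smooth outside the support
of $f$. Now let $\Gamma$ be a sphere and fix $x\in\Gamma$. The principal symbol
$c|\xi|$ of $\Lambda_-T$ is not a polynomial, so there is a real smooth $f$, vanishing
near $x$, for which $g=Tf$ satisfies $\Lambda_-g(x)\neq0$. By \eqref{eq:Q}, the map
$h\mapsto Q_{D,h}f$ is a pseudo-differential operator with principal symbol
$(\kappa-1)c\,(\kappa|\xi|\Lambda_-g-i\xi\cdot\nG g)$. This is elliptic at $x$, so $h$
would have to be smooth near $x$.
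\end{Remark}

\section{Localization of the sensitivity at a boundary point}\label{sec:3}

In this section, we recover $h(x)$ and $h(x)H(x)$ from the numbers $\cM^{(1)}_{L,M}$.
These give access to $Q_{D,h}$ only on harmonic polynomials, so we begin with a form
of Runge's theorem. It also shows that $Q_{D,h}$ is the only bounded operator from
$H^1$ to $H^{-1}$ with these matrix entries.

\begin{Lemma}\label{lem:runge}
The traces of harmonic polynomials are dense in $H^1(\Gamma)$.
\end{Lemma}

\begin{proof}
Let $\psi$ be a bounded linear functional on $H^1(\Gamma)$ that annihilates them, and
let $G$ be the fundamental solution of $\Delta$. The function
$z\mapsto\psi(G(\cdot-z))$ is harmonic outside $\overline D$. It vanishes for large
$|z|$, by the expansion of $G(\cdot-z)$ in harmonic polynomials. Hence it vanishes in
the whole exterior, which is connected.

Let $f\in C^4(\Gamma)$. Its harmonic extension to $D$ belongs to $C^2(\overline D)$
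\cite[Theorem 6.14]{GT}, and we extend it further to $F\in C_c^2(\R^d)$. Then
$F=\int_{\R^d\setminus\overline D}G(\cdot-z)\Delta F(z)\,dz$. The part of this integral
over $\{\operatorname{dist}(z,D)>\delta\}$ is annihilated by $\psi$. The rest tends to
$0$ in $C^1(\overline D)$ as $\delta\to0$, since $\nabla G$ is locally integrable. Thus
$\psi(f)=0$, and so $\psi=0$.
\end{proof}

Fix $x\in\Gamma$. For small $r>0$, let $\chi_r\in C^2(\Gamma)$ be real, supported within
distance $r$ of $x$, and normalized by $\int_\Gamma\chi_r^2\,d\sigma=1$. For a unit
vector $\xi\in T_x\Gamma$ and $t\geq1$, Lemma \ref{lem:runge} provides a finite sum
$p=\sum_La_Lp_L$ with
\[
\|p-\chi_re^{it\varphi}\|_1\leq t^{-1},\qquad\varphi(y):=\xi\cdot(y-x).
\]
The coefficients $a_L=a_L(\xi,r,t)$ are chosen independently of $h$ and $\lambda$. We
set
\[
\mathcal G(\xi,r,t):=\sum_{L,M}\overline{a_L}\,a_M\,\cM^{(1)}_{L,M}(\lambda,D,h).
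\]
The following is the corrected form of \cite[Theorem 2.8]{ACL}.

\begin{Theorem}\label{thm:inv}
Let $d\geq3$, $\p D\in C^4$ and $h\in C^3(\p D)$. Let $x\in\p D$, and let
$e_1,\dots,e_{d-1}$ be an orthonormal basis of $T_x(\p D)$. Then
\begin{equation}\label{eq:invh}
h(x)=\frac\lambda2\,\lim_{r\to0}\lim_{t\to\infty}\frac{\mathcal G(e_1,r,t)}{t^2},
\end{equation}
and
\begin{equation}\label{eq:invhH}
h(x)H(x)=\frac{\lambda^2}{(2\lambda-1)(d-1)(d-2)}\sum_{j=1}^{d-1}
\lim_{r\to0}\lim_{t\to\infty}\frac{\mathcal G(e_j,r,2t)-4\,\mathcal G(e_j,r,t)}{t}.
\end{equation}
\end{Theorem}

\begin{proof}
Since $\nG\varphi(x)=\xi$, we have $\nG\varphi\neq0$ on the support of $\chi_r$ for small
$r$. Fix such an $r$ and put $f_t=\chi_re^{it\varphi}$. The operator $Q_{D,h}$ is bounded
from $H^1$ to $H^{-1}$ and $\|f_t\|_1=O(t)$, so
\[
\mathcal G(\xi,r,t)=\langle p,Q_{D,h}\,p\rangle=\langle f_t,Q_{D,h}f_t\rangle+O(1).
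\]
Both pairings are real. We multiply \eqref{eq:symbol} by $\chi_r$, integrate and take
real parts. This gives $\mathcal G(\xi,r,t)=\alpha_rt^2+\beta_rt+O(1)$, where
\[
\alpha_r=\int_\Gamma\chi_r^2\,q_2(\cdot,\nG\varphi)\,d\sigma,\qquad
\beta_r=\int_\Gamma\chi_r^2\operatorname{Re}q_1(\cdot,\nG\varphi)\,d\sigma .
\]
The inner limits in \eqref{eq:invh} and \eqref{eq:invhH} are therefore $\alpha_r$ and
$-2\beta_r$, for the respective directions. As $r\to0$, continuity gives
\[
\alpha_r\to\frac2\lambda\,h(x),\qquad
-2\beta_r\to\frac{2\lambda-1}{\lambda^2}\,h(x)\,b(x,\xi).
\]
It remains to observe that $\sum_jb(x,e_j)=(d-1)\tau(x)-\tr A(x)=(d-1)(d-2)H(x)$.
\end{proof}

\begin{Remark}
By \eqref{eq:gpt}, if $Y_L$ has degree $n$, then
\[
\cM_{L,M}(\lambda,D)=-(2n+d-2)R^{\,n+d-2}\int_{\mathbb S^{d-1}}
\overline{Y_L(\omega)}\,(u_{p_M}-p_M)(R\omega)\,d\omega .
\]
So Theorem \ref{thm:inv} also recovers $h$ and $hH$ from the linearized scattered
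fields on a distant sphere, which is the purpose of \cite[Corollary 2.9]{ACL}. The
formulas involve GPTs of arbitrarily high order, and we do not propose them as a
stable numerical method.
\end{Remark}

\begin{Remark}
The correction affects the interpretation of the result. For $|\xi|=1$,
\[
\operatorname{Re}\,(q_2+q_1)(x,t\xi)=\lambda^{-1}h(x)\,t\,\big(2t-c\,b(x,\xi)\big),
\qquad c>0 .
\]
The leading response to $h(x)$ is thus the same at flat and at curved points. At a
convex point we have $b\geq0$, and the curvature term slightly reduces the response
for large $t$. These asymptotics hold for a fixed inclusion. They neither prove nor
exclude a gain in resolution when the curvature is comparable to $t$. We make no claim
about the stability estimate \cite[Corollary 2.14]{ACL} or the acoustic results of
\cite[Section 3]{ACL}, whose proofs rest on the two theorems corrected here.
\end{Remark}

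\end{document}
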